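# The sharp Sobolev index for the stability of a uniform magnetic field in compressible non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic viscous MHD equations without magnetic diffusion on $\mathbb T^n$, near a constant field $\omega$ that is Diophantine with exponent $r$. Asymptotic stability in $H^m$ was known for $m>3r+3$. We prove it for $m>r+1$, and more generally whenever $\sum_{k\ne0}|k|^{2-2m}|\omega\cdot k|^{-2}<\infty$. For $n\ge3$ we show that the index is sharp: below it, arbitrarily small smooth perturbations become arbitrarily large. In particular, for $n\ge 3$, almost every $\omega$ and $m>n/2+1$, the equilibrium is stable in $H^m$ if and only if $m>n$.

## 1. Introduction

Let $n\ge2$ and give $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ its normalized measure. We consider

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
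\rho(u_t+u\cdot\nabla u)-\mathcal Lu+\nabla\big(P(\rho)+\tfrac12|b|^2\big)=b\cdot\nabla b,\\
b_t+u\cdot\nabla b=b\cdot\nabla u-b\operatorname{div}u,\qquad \operatorname{div}b=0.
\end{cases}\tag{1.1}
$$

Here $\mathcal L=\mu\Delta+\lambda\nabla\operatorname{div}$ with $\mu>0$ and $\mu+\lambda>0$. The pressure is smooth, with $P'>0$ and $P'(1)=1$; only its values near $\rho=1$ matter.

Fix $\omega\in\mathbb R^n\setminus\{0\}$ and put $V=(\rho-1,u,b-\omega)$. Initial data are *admissible* if

$$\rho_0>0,\qquad \operatorname{div}b_0=0,\qquad \int\rho_0=1,\qquad\int\rho_0u_0=0,\qquad\int b_0=\omega .$$

These conditions are preserved in time. We call $\omega$ *nonresonant* if $\omega\cdot k\ne0$ for all $k\in\mathbb Z^n\setminus\{0\}$. We write $\omega\in DC(r)$ if $|\omega\cdot k|\ge c|k|^{-r}$ for some $c>0$ and all such $k$.

### Previous results

Let $\omega\in DC(r)$ with $r>n-1$.

- Wu and Zhai [15] proved asymptotic stability for (1.1) in $H^m(\mathbb T^3)$ for $m\ge4r+7$.
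- Jiu, Liu and Xie [8] proved it for all $n\ge2$ and $m>3r+3$, with $\|V(t)\|_{H^\alpha}\le C(1+t)^{-(m-\alpha)/(2r+2)}$ for $r+1\le\alpha\le m$. To my knowledge this is the best result for (1.1). The recent non-isentropic theorem of Qiao, Sun, Wu and Xu [11] also requires $m>3r+3$.
- For the incompressible viscous system, the results of Chen, Zhang and Zhou [5] and of Xie, Jiu and Liu [16] were improved by Bie, Fang and Zhou [3] to integers $m>2r+3+n/2$, with decay for $0\le\alpha\le m$.

Fields along a coordinate axis have been treated in two dimensions (see [12] and its references), and in three dimensions under a symmetry assumption [10].

### New results

Define

$$
S_m(\omega)=\sum_{k\ne0}\frac{1}{|k|^{2m-2}|\omega\cdot k|^2}\in(0,\infty],
\qquad
N(t)=\min_{k\ne0}\big(|k|^2+t(\omega\cdot k)^2\big)^{1/2}.
$$

**Theorem 1.** *Let $n\ge2$ and $S_m(\omega)<\infty$. There are $\varepsilon_0,C>0$ such that admissible data with $\varepsilon:=\|V_0\|_{H^m}\le\varepsilon_0$ generate a unique global solution $V\in C([0,\infty);H^m)$, and*

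$$\|V(t)\|_{H^\alpha}\le C\varepsilon N(t)^{\alpha-m}\qquad(0\le\alpha\le m),\tag{1.2}$$

$$\|u(t)\|_{H^{\alpha+1}}\le C\varepsilon(1+t)^{-1/2}N(t)^{\alpha-m}\qquad(0\le\alpha\le m-1),\tag{1.3}$$

$$\int_0^\infty\|\nabla u\|_{L^\infty}\,dt\le C\varepsilon .\tag{1.4}$$

*Moreover $\|V(t)\|_{H^m}\to0$ as $t\to\infty$.*

**Corollary 2.** *If $\omega\in DC(r)$ and $m>r+1$, then Theorem 1 applies, and*

$$\|V(t)\|_{H^\alpha}\le C\varepsilon(1+t)^{-\frac{m-\alpha}{2(r+1)}}\qquad(0\le\alpha\le m).$$

*Proof.* We use Rüssmann's argument [13]. The numbers $\omega\cdot k$ with $|k|\le K$ include $0$ and are $c(2K)^{-r}$-separated. Hence $\sum_{0<|k|\le K}|\omega\cdot k|^{-2}\le CK^{2r}$. Dyadic summation gives $S_m(\omega)<\infty$. Finally, $|k|^2+c^2t|k|^{-2r}\ge c'(1+t)^{1/(r+1)}$ for all $k\neq0$, which bounds $N$ from below. ∎

Thus the regularity threshold of [8] is divided by three. For $n\ge3$ it cannot be lowered further.

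**Theorem 3.** *Let $n\ge3$ and $m>n/2+1$. Let $\omega$ be nonresonant with $\omega\notin DC(m-1)$. For all $\varepsilon,L>0$ there are smooth admissible data with $\|V_0\|_{H^m}\le\varepsilon$ whose solution satisfies $\|V(t)\|_{H^m}>L$ at some time in its lifespan.*

Let $r(\omega)=\inf\{r:\omega\in DC(r)\}\in[n-1,\infty]$. By the Khintchine–Groshev theorem, almost every $\omega$ satisfies $r(\omega)=n-1$ and $\omega\notin DC(n-1)$. Corollary 2 and Theorem 3 therefore give the following.

**Corollary 4.** *Let $n\ge3$, let $m>n/2+1$, and let $\omega$ be nonresonant. The equilibrium $(1,0,\omega)$ is asymptotically stable in $H^m$ if $m>r(\omega)+1$, and Lyapunov unstable in $H^m$ if $m<r(\omega)+1$. For almost every $\omega$, it is stable if and only if $m>n$.*

For a typical field on $\mathbb T^3$, the condition $m>9$ of [8] becomes the optimal condition $m>3$. The hypothesis of Theorem 1 is also necessary for its conclusion, in every dimension.

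**Proposition 5.** *Let $n\ge2$ and $m>n/2+1$. If $S_m(\omega)=\infty$, the conclusion of Theorem 1 is false.*

We do not decide whether Lyapunov stability alone can hold when $S_m(\omega)=\infty$ and Theorem 3 does not apply, for example when $n=2$.

### Method

At time $t$, the surviving frequencies satisfy $|\omega\cdot k|\lesssim |k|t^{-1/2}$. Few lattice points do so, and Lemma 6 exploits this to avoid the usual loss of $n/2$ derivatives in the Sobolev embedding. The natural frequency scale $N(t)$ is a first minimum in the sense of the parametric geometry of numbers [14].

We combine Lemma 6 with two energy estimates. The first uses a cross term, as in [9, 15], and a time-dependent frequency splitting, as in [8]. The second is a time-weighted estimate for $\rho(u_t+u\cdot\nabla u)$, in the spirit of Hoff [7]. As in [11], we take the pressure as an unknown.

For Theorem 3 we first produce a large Lagrangian deformation and then add a short wave. This strategy is known for the Euler equations [4, 6].

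### Standard facts

We use the classical local theory of hyperbolic–parabolic systems ([9]; see [1, 2] for fractional indices). For $m>n/2+1$, admissible $H^m$ data generate a unique maximal solution with
$$V\in C([0,T^*);H^m),\qquad u\in L^2_{\rm loc}([0,T^*);H^{m+1}).$$
One has $T^*=\infty$ if $\|V\|_{H^m}$ stays bounded and $|\rho-1|\le\frac12$. Smooth data give solutions that are smooth on $[0,T^*)$. While $|\rho-1|\le\frac12$, they satisfy

$$\tfrac{d}{dt}\|V\|_{H^s}^2\le C_s(\|V\|_{W^{1,\infty}})\|V\|_{H^s}^2\qquad(s\ge1);\tag{1.5}$$

see [8, Lemma 3.1].

Let $\Delta_j$, $j\ge0$, be Littlewood–Paley projections with symbols $\varphi_j(k)=\varphi(2^{-j}k)\ge0$. They are supported in $2^{j-1}\le|k|\le2^{j+1}$, and $\sum_j\varphi_j=1$ on $\mathbb Z^n\setminus\{0\}$. We use the periodic form of the commutator estimate [2, Lemma 2.100]:

$$
\Big\|\,2^{jm}\|[u\cdot\nabla,\Delta_j]h\|_{L^2}\Big\|_{\ell^2_j}
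\lesssim\|\nabla u\|_{L^\infty}\|h\|_{H^m}+\|\nabla h\|_{L^\infty}\|\nabla u\|_{H^{m-1}}.\tag{1.6}
$$

In Sections 2 and 3, implicit constants depend only on $n,m,\omega,\mu,\lambda,P$.

## 2. Time-dependent norms

Assume $S_m(\omega)<\infty$. By Dirichlet's theorem, $|\omega\cdot k|\lesssim|k|^{1-n}$ for infinitely many $k$. Hence $m>n\ge n/2+1$. Write $\langle t\rangle=1+t$ and $\partial_\omega=\omega\cdot\nabla$.

On bounded time intervals, $N^2$ is a minimum of finitely many affine functions, and $N(0)=1$. Almost everywhere, $(N^2)'=(\omega\cdot k)^2$ for a minimizing $k$. Therefore

$$0\le\langle t\rangle N'\lesssim N.\tag{2.1}$$

Next,

$$
\int_0^\infty N^{-2m}dt\le\sum_{k\ne0}\int_0^\infty\frac{dt}{(|k|^2+t(\omega\cdot k)^2)^m}=\frac{S_m(\omega)}{m-1}.
$$

Since $N$ is nondecreasing, it follows that

$$N^{-m}\in L^2(0,\infty),\qquad \langle t\rangle^{1/2}N^{-m}\lesssim1.\tag{2.2}$$

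Set $\sigma(k)=N+|k|$ and $\tau(k)=N+|k|+t^{1/2}|\omega\cdot k|$. Define the time-dependent norms

$$\|g\|_s=\|\sigma^s\hat g\|_{\ell^2}\simeq\|g\|_{H^s}+N^s\|g\|_{L^2}\qquad(s\ge0),$$

$$[g]=\|\tau\sigma^{m-1}\hat g\|_{\ell^2}\simeq\|g\|_m+t^{1/2}\|\partial_\omega g\|_{m-1}.$$

Clearly $N\|g\|_{m-1}\le\|g\|_m$ and $\|g\|_{L^\infty}\lesssim\|g\|_{m-1}$. The usual product and composition estimates hold in both $H^s$ and $L^2$. So, uniformly in $t$,

$$\|gv\|_s\lesssim\|g\|_{L^\infty}\|v\|_s+\|v\|_{L^\infty}\|g\|_s,\qquad \|Q(g)\|_s\lesssim\|g\|_s,\tag{2.3}$$

where $Q$ is smooth, $Q(0)=0$, and $\|g\|_{L^\infty}$ is small in the second estimate.

**Lemma 6.** *Uniformly in $t\ge0$,*

$$N\|g\|_{L^\infty}+\|\nabla g\|_{L^\infty}\lesssim N^{1-m}[g],\tag{2.4}$$

$$\|gv\|_{m-1}\lesssim N^{-m}[g]\,\|v\|_{m-1}.\tag{2.5}$$

*Proof.* We first show

$$
\sum_{l\in\mathbb Z^n}\frac{\sigma(l)^{4-2m}}{\tau(l)^2}\lesssim N^{2-2m},
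\qquad
\sup_k\sum_{l\in\mathbb Z^n}\frac{\sigma(k-l)^{2-2m}}{\tau(l)^2}\lesssim N^{-2m}.\tag{2.6}
$$

Let $l'$ be the component of $l$ orthogonal to $\omega$, and consider the linear map

$$l\mapsto\xi=(\xi',\xi_n)=N^{-1}\Big(l',\ (1+t|\omega|^2)^{1/2}\,\frac{\omega\cdot l}{|\omega|}\Big).$$

Then $N^2|\xi|^2=|l|^2+t(\omega\cdot l)^2$. By the definition of $N$, the image of $\mathbb Z^n$ is $1$-separated. Also

$$\tau(l)\ge N(1+|\xi|),\qquad\sigma(k-l)\ge N(1+|\xi'-k'/N|).$$

Since $m>2$, the summands in (2.6) are at most

$$N^{2-2m}\frac{(1+|\xi'|)^{4-2m}}{(1+|\xi|)^{2}}
\qquad\text{and}\qquad
N^{-2m}\frac{(1+|\xi'-k'/N|)^{2-2m}}{(1+|\xi_n|)^{2}}.$$

These functions vary by a bounded factor on balls of radius $\frac12$. Their sums over a $1$-separated set are thus bounded by a constant times their integrals over $\mathbb R^n$. Integrating in $\xi_n$ leaves $\int(1+|\xi'|)^{3-2m}d\xi'$ and $\int(1+|\xi'|)^{2-2m}d\xi'$. Both are finite because $2m-3>n-1$. This proves (2.6).

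The left side of (2.4) is at most $\sum_l\sigma(l)|\hat g(l)|$. Cauchy–Schwarz and the first bound in (2.6) give (2.4).

For (2.5), the inequality $\sigma(k)\le\sigma(l)+\sigma(k-l)$ gives

$$
\sigma(k)^{m-1}|\widehat{gv}(k)|\lesssim\sum_l\frac{\sigma(l)^{1-m}+\sigma(k-l)^{1-m}}{\tau(l)}\,
\big(\tau\sigma^{m-1}|\hat g|\big)(l)\,\big(\sigma^{m-1}|\hat v|\big)(k-l).
$$

Apply Cauchy–Schwarz in $l$ and the second bound in (2.6). Then square and sum over $k$. ∎

## 3. Proof of Theorem 1

### 3.1. Reformulation

Put $p=P(\rho)-P(1)$, $B=b-\omega$ and $h=(p,B)$. Near equilibrium, $\rho$ is a smooth function of $p$. Introduce the operator $\mathcal A$ and its adjoint,

$$
\mathcal Au=(-\operatorname{div}u,\ \partial_\omega u-\omega\operatorname{div}u),
\qquad
\mathcal A^*h=\nabla(p+\omega\cdot B)-\partial_\omega B .
$$

With $z=\rho(u_t+u\cdot\nabla u)$, system (1.1) becomes

$$h_t=\mathcal Au+f,\qquad u_t=z+R,\qquad z=\mathcal Lu-\mathcal A^*h+\operatorname{div}G.\tag{3.1}$$

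The nonlinear terms are

$$f=-u\cdot\nabla h+Q(h)\nabla u,\qquad R=(\rho^{-1}-1)z-u\cdot\nabla u,\qquad G=B\otimes B-\tfrac12|B|^2I,$$

where
$$Q(h)\nabla u=\big((1-\rho P'(\rho))\operatorname{div}u,\ B\cdot\nabla u-B\operatorname{div}u\big).$$
Thus $Q$ is smooth and $Q(0)=0$. Both $z$ and $\mathcal A^*h$ have mean zero.

Let $A=A(k)$ and $M=M(k)$ be the symbols of $\mathcal A$ and $-\mathcal L$. Then $|A|\lesssim|k|$. The matrix $M$ is symmetric, with $\nu|k|^2\le M\lesssim|k|^2$ for $\nu=\min(\mu,\mu+\lambda)$. Since $k\cdot\hat B=0$,

$$
|A^*\hat h|^2=|k|^2|\hat p+\omega\cdot\hat B|^2+(\omega\cdot k)^2|\hat B|^2\gtrsim(\omega\cdot k)^2|\hat h|^2 .\tag{3.2}
$$

Directly from the definition of $\mathcal A$, we also have $|A\hat u|\gtrsim|\omega\cdot k||\hat u|$.

Define

$$
\begin{aligned}
E_1&=\|(u,h)\|_m,& D_1&=\|\nabla u\|_m+\||\nabla|^{-1}\mathcal A^*h\|_m,\\
E_2&=\langle t\rangle^{1/2}N\big(\|\nabla u\|_{m-1}+\||\nabla|^{-1}z\|_{m-1}\big),&
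D_2&=\langle t\rangle^{1/2}N\big(\|\mathcal Au\|_{m-1}+\|z\|_{m-1}\big).
\end{aligned}
$$

For $T<T^*$, set

$$X=X(T)=\sup_{[0,T]}(E_1+E_2)+\|D_1+D_2\|_{L^2(0,T)}.$$

This quantity is finite and continuous in $T$, and $X(0)\lesssim\varepsilon$. We shall prove that, whenever $X$ is below a fixed small constant,

$$X^2\lesssim\varepsilon^2+X^3.\tag{3.3}$$

All time integrals and suprema below are over $[0,T]$.

The means $\bar u$ and $\bar p$ are controlled by the other modes. Indeed, admissibility gives $\bar B=0$ and $\bar u=-\int(\rho-1)(u-\bar u)$. Since $\rho-1=p+O(p^2)$ has mean zero, $|\bar p|\lesssim\|p\|_{L^2}^2$. For small $X$ we obtain

$$|\bar u|\le\|u-\bar u\|_{L^2},\qquad|\bar p|\le\|p-\bar p\|_{L^2}.\tag{3.4}$$

### 3.2. The nonlinear terms

Put

$$\gamma_j=\|\operatorname{div}u\|_{L^\infty}\|\Delta_jh\|_{L^2}+\|[u\cdot\nabla,\Delta_j]h\|_{L^2}+\|\Delta_j(Q(h)\nabla u)\|_{L^2}.$$

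**Lemma 7.** *For small $X$,*

$$\int\Big(\langle t\rangle N^2\|(f,R)\|_{m-1}^2+\|G\|_m^2\Big)dt\lesssim X^4,\tag{3.5}$$

$$\int\Big(N\|f\|_{m-1}+\langle t\rangle^{1/2}N\|G_t\|_{m-1}+\|2^{jm}\gamma_j\|_{\ell^2_j}\Big)dt\lesssim X^2.\tag{3.6}$$

*Proof.* Let $\kappa_h=N^{-m}[h]$ and $\kappa_u=N^{1-m}[u]$. By (2.4),

$$\|h\|_{L^\infty}+N^{-1}\|\nabla h\|_{L^\infty}\lesssim\kappa_h,\qquad\|\nabla u\|_{L^\infty}\lesssim\kappa_u.$$

By (3.2), $[h]\lesssim E_1+t^{1/2}D_1$.

For $k\ne0$, the definition of $N$ gives $\tau(k)\le2(|k|+t^{1/2}|\omega\cdot k|)$. Together with (3.4), this yields

$$N[u]\lesssim N[u-\bar u]\lesssim N\|\nabla u\|_{m-1}+t^{1/2}N\|\partial_\omega u\|_{m-1}\lesssim D_1+D_2 .$$

Thus $\kappa_h\lesssim N^{-m}(E_1+t^{1/2}D_1)$ and $\kappa_u\lesssim N^{-m}(D_1+D_2)$. By (2.2),

$$\|\kappa_h\|_{L^2_t}+\|\kappa_u\|_{L^1_t}+\|\langle t\rangle^{1/2}\kappa_u\|_{L^2_t}\lesssim X.\tag{3.7}$$

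We estimate $u\cdot\nabla h$ and $u\cdot\nabla u$ by (2.5) with $g=u$. The term $G_t$ is bilinear in $B$ and $B_t$, and we estimate it by (2.5) with $g=B$, using $h_t=\mathcal Au+f$. For the remaining terms we use (2.3) and (1.6). The result is

$$
\begin{aligned}
N\|f\|_{m-1}&\lesssim\kappa_uE_1+\kappa_hN\|\nabla u\|_{m-1},\\
N\|R\|_{m-1}&\lesssim\kappa_uE_1+E_1N\|z\|_{m-1},\\
\|G\|_m&\lesssim\kappa_hE_1,\\
\langle t\rangle^{1/2}N\|G_t\|_{m-1}&\lesssim\kappa_h\big(D_2+\langle t\rangle^{1/2}N\|f\|_{m-1}\big),\\
\|2^{jm}\gamma_j\|_{\ell^2_j}&\lesssim\kappa_uE_1+\kappa_h\big(N\|\nabla u\|_{m-1}+\|\nabla u\|_m\big).
\end{aligned}
$$

Finally,
$$N\|\nabla u\|_{m-1}\le\min(D_1,\langle t\rangle^{-1/2}E_2),\qquad N\|z\|_{m-1}\le\langle t\rangle^{-1/2}D_2.$$
The first three bounds and (3.7) give (3.5). Then (3.6) follows from (3.5), (3.7) and Cauchy–Schwarz in time. ∎

### 3.3. The first energy estimate

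Write $\langle a,a'\rangle=\operatorname{Re}(a\cdot\overline{a'})$. For $k\ne0$ and a small constant $c_*>0$, define

$$
\Psi=\tfrac12(|\hat u|^2+|\hat h|^2)+\frac{c_*}{|k|^2}\langle\hat u,A^*\hat h\rangle,
$$

$$
d=|k|^2|\hat u|^2+\frac{|A^*\hat h|^2}{|k|^2},\qquad
q=|\hat G|^2+\frac{|\hat f|^2+|\hat R|^2}{|k|^2}.
$$

With $g=\operatorname{div}G+R$, the equations (3.1) give

$$
\begin{aligned}
\Psi'={}&-\langle M\hat u,\hat u\rangle+\langle\hat g,\hat u\rangle+\langle\hat f,\hat h\rangle\\
&+\frac{c_*}{|k|^2}\Big(-|A^*\hat h|^2+\langle\hat g-M\hat u,A^*\hat h\rangle+\langle A\hat u,A\hat u+\hat f\rangle\Big).
\end{aligned}
$$

Fix $c_*$ small. Then $\Psi\simeq|\hat u|^2+|\hat h|^2$. Young's inequality and (3.2) give

$$\Psi'+c\,d\le\langle\hat f,\hat h\rangle+Cq,\qquad d\gtrsim\frac{(\omega\cdot k)^2}{|k|^2}\Psi.\tag{3.8}$$

Since $\sigma(k)/|k|\le2N$, estimate (3.5) implies

$$\int\sum_{k\ne0}\sigma^{2m}q\,dt\lesssim X^4.\tag{3.9}$$

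**The weight $|k|^{2m}$.** Let $\Psi_j=\sum_k\varphi_j^2\Psi$, and define $d_j$ and $q_j$ in the same way. Integration by parts in the transport term gives

$$\sum_k\varphi_j^2\langle\hat f,\hat h\rangle=\int_{\mathbb T^n}\Delta_jf\cdot\Delta_jh\lesssim\gamma_j\Psi_j^{1/2}.$$

Hence (3.8) yields
$$\sup_t\Psi_j+\int d_j\,dt\lesssim\Psi_j(0)+\Big(\int\gamma_j\,dt\Big)^2+\int q_j\,dt.$$
By Minkowski's inequality, (3.6) and (3.9),

$$Z:=\sum_j2^{2jm}\Big(\sup_t\Psi_j+\int d_j\,dt\Big)\lesssim\varepsilon^2+X^4.\tag{3.10}$$

The supremum stands inside the sum, as in the norms of Chemin and Lerner. The next step needs this.

**The weight $N^{2m}$.** By (3.8),

$$(N^{2m}\Psi)'+cN^{2m}d\le(N^{2m})'\Psi+N^{2m}\big(|\hat f||\hat h|+Cq\big).\tag{3.11}$$

Let $K$ be a large constant. If $N\ge K|k|$, the definition of $N$ gives $t(\omega\cdot k)^2\ge(K^2-1)|k|^2$. Then (2.1) and (3.8) give

$$(N^{2m})'\Psi\lesssim(K^2-1)^{-1}N^{2m}d.$$

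We fix $K$ so that this term is absorbed by the left side of (3.11). The remaining modes contribute

$$
\int(N^{2m})'\sum_{|k|>N/K}\Psi\,dt
\lesssim\sum_j\sup_t\Psi_j\int(N^{2m})'\,\mathbf 1_{\{N<2^{j+1}K\}}\,dt\lesssim Z.
$$

Also $N^{2m}\sum_k|\hat f||\hat h|\le N\|f\|_{m-1}E_1$, whose time integral is $O(X^3)$ by (3.6).

Sum (3.11) over $k\ne0$, integrate in time, and add (3.10). Using (3.9), and (3.4) for the means, we conclude that

$$\sup E_1^2+\int D_1^2\,dt\lesssim\varepsilon^2+X^3.\tag{3.12}$$

### 3.4. The second energy estimate

Put $g_1=\operatorname{div}G_t$. Differentiating the last equation of (3.1) gives

$$\hat z'=-M\hat u'-A^*(A\hat u+\hat f)+\hat g_1,\qquad\hat u'=\hat z+\hat R.$$

Consequently

$$
\Big(\tfrac12\langle M\hat u,\hat u\rangle+\langle\hat u,\hat z\rangle\Big)'
=\langle\hat z+\hat R,\hat z\rangle-\langle A\hat u,A\hat u+\hat f\rangle+\langle\hat g_1,\hat u\rangle,
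$$

$$
\tfrac12\big(|\hat z|^2+|A\hat u|^2\big)'
=-\langle M\hat z,\hat z+\hat R\rangle-\langle\hat f,A\hat z\rangle+\langle A\hat u,A\hat R\rangle+\langle\hat g_1,\hat z\rangle .
$$

For $k\ne0$, define

$$\Phi=\tfrac12\langle M\hat u,\hat u\rangle+\langle\hat u,\hat z\rangle+\frac{2}{\nu|k|^2}\big(|\hat z|^2+|A\hat u|^2\big).$$

By Young's inequality and the formula for $z$ in (3.1),

$$\Phi\simeq|k|^2|\hat u|^2+|k|^{-2}|\hat z|^2\lesssim d+|\hat G|^2.$$

The two identities above give

$$\Phi'+c\big(|A\hat u|^2+|\hat z|^2\big)\le C\big(|\hat f|^2+|\hat R|^2+|\hat G_t|\Phi^{1/2}\big).\tag{3.13}$$

Let $W=\langle t\rangle N^2\sigma^{2m-2}$. Then $\sum_{k\ne0}W\Phi\simeq E_2^2$, and $0\le W'\lesssim\sigma^{2m}$ by (2.1). Multiply (3.13) by $W$, sum over $k\ne0$, and integrate:

$$
\begin{aligned}
\sup E_2^2+\int D_2^2\,dt\lesssim{}&\varepsilon^2+\int\Big(D_1^2+\|G\|_m^2+\langle t\rangle N^2\|(f,R)\|_{m-1}^2\Big)dt\\
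&+\sup E_2\int\langle t\rangle^{1/2}N\|G_t\|_{m-1}\,dt .
\end{aligned}
$$

By Lemma 7 and (3.12), the right side is $O(\varepsilon^2+X^3)$. This proves (3.3).

### 3.5. Conclusion

For small $\varepsilon$, (3.3) and continuity give $X(T)\lesssim\varepsilon$ for all $T<T^*$. Hence $T^*=\infty$.

By (2.3), $\|\rho-1\|_m\lesssim\|p\|_m$. Also $\|g\|_{H^\alpha}\le N^{\alpha-s}\|g\|_s$ for $0\le\alpha\le s$. The bounds on $E_1$ and $E_2$, together with (3.4), therefore give (1.2) and (1.3). Estimate (1.4) follows from (3.7).

Finally, $N(t)\to\infty$ by (2.2), so $(u,h)\to0$ in $L^2$. By (3.10), the high-frequency tails are small in $H^m$ uniformly in time. Hence $\|V(t)\|_{H^m}\to0$. ∎

## 4. Proof of Theorem 3

Suppose the theorem fails for some $\varepsilon$ and $L$. Then all smooth admissible data with $\|V_0\|_{H^m}\le\varepsilon$ have $\|V(t)\|_{H^m}\le L$ throughout their lifespan. This remains true if we decrease $\varepsilon$.

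The energy identity for (1.1) reads

$$
\frac d{dt}\int\Big(\frac{\rho|u|^2+|b-\omega|^2}2+\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,ds\Big)
=-\int\big(\mu|\nabla u|^2+\lambda(\operatorname{div}u)^2\big).
$$

It gives $\|V\|_{L^2}\le C\varepsilon$ as long as $|\rho-1|\le\frac12$. Interpolating with the $H^m$ bound makes $\|V\|_{L^\infty}$ small when $\varepsilon$ is small. After decreasing $\varepsilon$, a continuity argument shows that all these solutions are global and satisfy

$$|\rho-1|\le\tfrac12,\qquad|b-\omega|\le\tfrac12|\omega|,\qquad\|V\|_{H^m}\le L,\qquad u\in L^2(0,\infty;H^1).\tag{4.1}$$

The mean of $u$ is controlled as in (3.4). From now on $\varepsilon$ and $L$ are fixed.

### Step 1. A plane wave that produces a large deformation

Let $k\in\mathbb Z^n\setminus\{0\}$, $e=k/|k|$ and $\theta=\omega\cdot e\ne0$. Since $n\ge3$, there is a unit vector $v$ orthogonal to $k$ and $\omega$. Take

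$$\rho_0=1,\qquad u_0=0,\qquad b_0=\omega+\delta v\cos(k\cdot x),\qquad\delta=c_0\varepsilon|k|^{-m},$$

with $c_0=c_0(m)$ chosen so that $\|V_0\|_{H^m}\le\varepsilon/2$.

By uniqueness, the solution depends only on $t$ and $e\cdot x$. Then $\operatorname{div}b=0$ and $\int b=\omega$ force $b\cdot e\equiv\theta$. The $v$-component of the momentum equation is

$$\partial_t(\rho\,u\cdot v)+\partial_e\big(\rho(u\cdot e)(u\cdot v)\big)-\mu\partial_e^2(u\cdot v)=\theta\,\partial_e(b\cdot v).\tag{4.2}$$

By (4.1), $u(j+\cdot)\to0$ in $L^2(0,1;H^1)$ as $j\to\infty$. By the induction equation, $b_t(j+\cdot)\to0$ in $L^2(0,1;L^2)$. Along a subsequence, $b(j)$ converges uniformly to some $b_\infty$, and then $b(j+\cdot)\to b_\infty$ in $C([0,1];L^2)$.

Passing to the limit in (4.2) in distributions gives $\partial_e(b_\infty\cdot v)=0$. Thus $b_\infty\cdot v$ equals its mean $\omega\cdot v=0$. We can therefore fix a time $T$ with

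$$\|b(T)\cdot v\|_{L^\infty}\le\delta/4.$$

Let $Y(t,x)$ be the flow of $u$. Since $\rho_0=1$, the continuity and induction equations give

$$\det\nabla Y=\frac1{\rho(t,Y)},\qquad\frac b\rho(t,Y)=\nabla Y\,b_0.\tag{4.3}$$

The displacement $Y-x$ depends only on $t$ and $e\cdot x$. So $J:=\nabla Y(T,0)$ has the form $I+y\,e^{\mathsf T}$ for some $y\in\mathbb R^n$. Let $\rho_T,b_T$ be the values of $\rho,b$ at $(T,Y(T,0))$. Then (4.3) becomes

$$1+y\cdot e=1/\rho_T,\qquad b_T/\rho_T=b_0(0)+\theta y.$$

The vector $\xi=v-\delta\omega/|\omega|^2$ is orthogonal to $b_0(0)=\omega+\delta v$, and $1\le|\xi|\le2$. By (4.1), $b_T\cdot\omega\ge|\omega|^2/2$. Hence

$$\theta\rho_T\,(y\cdot\xi)=b_T\cdot\xi\le\frac\delta4-\frac\delta2=-\frac\delta4 .$$

Since $J^{-\mathsf T}\xi=\xi-\rho_T(y\cdot\xi)e$, we obtain

$$
\Gamma:=\max_{\substack{\xi_*\perp b_0(0)\\|\xi_*|=1}}|J^{-\mathsf T}\xi_*|
\ \ge\ \frac{\delta}{8|\theta|}-1=\frac{c_0\varepsilon}{8|k|^{m-1}|\omega\cdot k|}-1.\tag{4.4}
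$$

Because $\omega\notin DC(m-1)$, the right side is unbounded as $k$ varies. We reach a contradiction by proving

$$\Gamma^{m-1}\le C(m,n)\,L/\varepsilon.\tag{4.5}$$

### Step 2. A short wave

We need an elementary bound. Let $g$ be smooth, and let $\phi$ be smooth and real near $\operatorname{supp}g$, with $\gamma/2\le|\nabla\phi|\le2\gamma$ on $\operatorname{supp}g$ for some $\gamma>0$. Then for every $s\in\mathbb R$,

$$\limsup_{\Lambda\to\infty}\Lambda^{-s}\|ge^{i\Lambda\phi}\|_{H^s}\le C(s,n)\,\gamma^s\|g\|_{L^2}.\tag{4.6}$$

For integers $s\ge0$ this follows by differentiation. For $s=-j<0$ an integer, pair with a test function and integrate by parts $j$ times, using
$$e^{i\Lambda\phi}=\frac{\nabla\phi\cdot\nabla e^{i\Lambda\phi}}{i\Lambda|\nabla\phi|^{2}}.$$
The terms with all $j$ derivatives on the test function give the stated bound. Every other term can be integrated by parts once more and gains a factor $\Lambda^{-1}$. Interpolation gives all real $s$.

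Let $\xi_1$ be a maximizer in (4.4). Let $\xi_2$ be a unit vector orthogonal to $\xi_1$ and $b_0(0)$. Since $b_0(0)\ne0$, the flow-box theorem provides smooth functions $\phi_0,\psi_0$ near $0$ with

$$b_0\cdot\nabla\phi_0=b_0\cdot\nabla\psi_0=0,\qquad\nabla\phi_0(0)=\xi_1,\qquad\nabla\psi_0(0)=\xi_2 .$$

Let $\chi_0$ be a real smooth function supported near $0$, with $\|\chi_0\|_{L^2}=1$. Transport these three functions by setting
$$(\phi,\psi,\chi)(t,Y(t,x))=(\phi_0,\psi_0,\chi_0)(x).$$
By (4.3) and (4.1),

$$b\cdot\nabla\phi=b\cdot\nabla\psi=0,\qquad\|\chi(t)\|_{L^2}^2\le2 .\tag{4.7}$$

Let $\Omega=\xi_2\xi_1^{\mathsf T}-\xi_1\xi_2^{\mathsf T}$. At the point $(T,Y(T,0))$ we have $|\nabla\phi|=\Gamma$ and $|\nabla\psi|\le\Gamma$. We may therefore take the support of $\chi_0$ so small that

$$\tfrac12\le|\nabla\phi_0|\le2,\qquad\nabla\psi_0\cdot\Omega\nabla\phi_0\ge\tfrac12\qquad\text{on }\operatorname{supp}\chi_0,$$

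$$\tfrac\Gamma2\le|\nabla\phi(T)|\le2\Gamma,\qquad|\nabla\psi(T)|\le2\Gamma\qquad\text{on }\operatorname{supp}\chi(T).$$

Define

$$\beta_0=c_1\varepsilon\Lambda^{-m-1}\,\Omega\nabla\big(\chi_0\sin(\Lambda\phi_0)\big).$$

This field has mean zero, and it is divergence free because $\Omega$ is antisymmetric. By (4.6), we can choose $c_1=c_1(m,n)$ so that $\|\beta_0\|_{H^m}\le\varepsilon/2$ for all large $\Lambda$. The solution $(\tilde\rho,\tilde u,\tilde b)$ with data $(1,0,b_0+\beta_0)$ then satisfies (4.1).

From now on, constants in $O(\cdot)$ may depend on everything except $\Lambda$. On $[0,T]$, the difference $(a,w,\beta)=(\tilde\rho-\rho,\tilde u-u,\tilde b-b)$ satisfies

$$(\partial_t+\tilde u\cdot\nabla)(a,\beta)=O(|a|+|\beta|+|w|+|\nabla w|),$$

$$\tilde\rho(\partial_t+\tilde u\cdot\nabla)w-\mathcal Lw=O(|a|+|w|)+\operatorname{div}O(|a|+|\beta|).$$

By (4.1), $\|\nabla\tilde u\|_{L^\infty}\le CL$. The $L^2$ energy estimate and Gronwall's inequality give

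$$\sup_{[0,T]}\|\beta\|_{L^2}+\|w\|_{L^2(0,T;H^1)}=O(\|\beta_0\|_{L^2})=O(\Lambda^{-m}).\tag{4.8}$$

### Step 3. An almost conserved quantity

Let $g=\chi\cos(\Lambda\phi)$ and $\zeta=g\nabla\psi$. With summation over repeated indices,

$$\partial_t\zeta_i+u_j\partial_j\zeta_i+\zeta_j\partial_iu_j=0.$$

By (4.7), $b\cdot\zeta=0$. Put $\mathcal I(t)=\int\beta\cdot\zeta=\int\tilde b\cdot\zeta$. Use $\partial_t\tilde b_i=\partial_j(\tilde b_j\tilde u_i-\tilde u_j\tilde b_i)$ and $\operatorname{div}\tilde b=0$, and integrate by parts:

$$
\mathcal I'=\int w_j\tilde b_i(\partial_j\zeta_i-\partial_i\zeta_j)
=\int\Big((w\cdot\nabla g)(\tilde b\cdot\nabla\psi)-(\tilde b\cdot\nabla g)(w\cdot\nabla\psi)\Big).
$$

Write $\tilde b=b+\beta$. The terms containing $\beta$ are $O(\Lambda\|w\|_{L^2}\|\beta\|_{L^2})$. By (4.7), the terms containing $b$ reduce to

$$-\int(b\cdot\nabla\chi)\cos(\Lambda\phi)\,(w\cdot\nabla\psi).$$

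Since $\nabla\phi\neq0$ on $\operatorname{supp}\chi$, one integration by parts shows that this is $O(\Lambda^{-1}\|w\|_{H^1})$. As $m>1$, (4.8) gives

$$\mathcal I(T)-\mathcal I(0)=O(\Lambda^{1-2m}+\Lambda^{-m-1})=o(\Lambda^{-m}).\tag{4.9}$$

At time $0$,

$$\lim_{\Lambda\to\infty}\Lambda^m\mathcal I(0)=\frac{c_1\varepsilon}2\int\chi_0^2\,\nabla\psi_0\cdot\Omega\nabla\phi_0\ge\frac{c_1\varepsilon}4.$$

At time $T$, we use $\|\beta(T)\|_{H^m}\le2L$ and (4.6) with $s=-m$:

$$
\limsup_{\Lambda\to\infty}\Lambda^m|\mathcal I(T)|
\le C(m,n)L\,\Gamma^{-m}\|(\chi\nabla\psi)(T)\|_{L^2}\le C(m,n)L\,\Gamma^{1-m}.
$$

Together with (4.9), these two bounds prove (4.5), which contradicts (4.4) for a suitable $k$. ∎

## 5. Proof of Proposition 5

Suppose first that $\omega\cdot k=0$ for some $k\ne0$. Take a unit vector $v\perp k$, and let $u=0$ and $b=\omega+sv\cos(k\cdot x)$ with $s$ small. Define $\rho$ by $P(\rho)+\frac12|b|^2=\text{const}$, with the constant chosen so that $\int\rho=1$. Since $b\cdot\nabla b=0$, these are nonconstant admissible steady states arbitrarily close to $(1,0,\omega)$. Thus $V(t)\not\to0$.

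Now let $\omega$ be nonresonant, and suppose that (1.4) holds for all small admissible data. We show that $S_m(\omega)<\infty$.

Let $\eta$ be a real, divergence-free trigonometric polynomial with mean zero. Take the data $(1,0,\omega+s\,\partial_\omega\eta)$ and let $s\to0$. By (1.5), $V=O(s)$ in every Sobolev norm on bounded time intervals, so the nonlinear terms are $O(s^2)$. Hence $V/s$ converges on such intervals, in every Sobolev norm, to the solution of the linearized problem

$$u_t=\mathcal Lu-\mathcal A^*h,\qquad h_t=\mathcal Au,\qquad u(0)=0,\qquad h(0)=(0,\partial_\omega\eta)=\mathcal A\eta.$$

By (1.4), this linear solution satisfies
$$\int_0^\infty\|\nabla u\|_{L^\infty}dt\le C\|\partial_\omega\eta\|_{H^m}.$$

It has finitely many Fourier modes, and each decays exponentially by (3.8) with $f=q=0$. Integrating $h_t=\mathcal Au$ in time gives $\mathcal A(\eta+\int_0^\infty u\,dt)=0$. Since $\omega$ is nonresonant, $\mathcal A$ is injective on fields of mean zero. Therefore $\eta=-\int_0^\infty u\,dt$, and

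$$\|\nabla\eta\|_{L^\infty}\le C\|\partial_\omega\eta\|_{H^m}.$$

Choose $\eta=\sum c_kv_k\sin(k\cdot x)$ with $c_k\in\mathbb R$ and unit vectors $v_k\perp k$. The sum runs over a finite set containing at most one of each pair $\pm k$. Evaluating $\partial_j\eta_i$ at $x=0$ gives

$$\Big|\sum c_k(v_k)_i\,k_j\Big|^2\le C\sum c_k^2\,|k|^{2m}(\omega\cdot k)^2 .$$

By duality,
$$\sum\frac{(v_k)_i^2\,k_j^2}{|k|^{2m}(\omega\cdot k)^{2}}\le C.$$
Summing over $i,j$ and enlarging the finite set gives $S_m(\omega)<\infty$. ∎
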